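# The chain rule for divergent series below factorial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borinsky proved that power series whose coefficients have a factorial asymptotic expansion are closed under composition and inversion, and he found a chain rule for the expansions. We prove a chain rule for a general scale of growth rates, including $n!^s$ for every $s>0$. The nonlinear part of its error is exponentially small. We determine exactly how small the remainders in the hypothesis must be. Ordinary Poincaré remainders suffice if and only if the growth scale satisfies $w_n/w_{n-1}\gg n/\log n$, the rate of the Bell numbers. As applications we obtain complete expansions for the inverse of $\sum n!^sx^n$ and for the number of connected set partitions.

## 1. Introduction

All series have real coefficients. We call $g$ *normalized* if $g=x+O(x^2)$. A bar denotes the compositional inverse, and $g_{\le d}$ is the truncation of $g$ at degree $d$.

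### Previous results

Borinsky [5] studies series with
$$f_n\sim\sum_{j\ge0}c_j\,\alpha^{n+\beta-j}\,\Gamma(n+\beta-j)$$
and puts $\mathcal Af=\sum c_jx^j$. His main theorem says that this class is closed under composition with, and inversion of, its normalized members, and that
$$\mathcal A(f\circ g)=f'(g)\,\mathcal Ag+(x/g)^\beta e^{(1/x-1/g)/\alpha}\,(\mathcal Af)\circ g.\tag{B}$$

Earlier, Bender [1] treated analytic outer functions. Bender and Richmond [3] obtained the leading term for inverses at factorial growth, and expansions at faster growth. Chen, Möller and Zagier [8, Appendix] proved closure theorems for growth $n!^s$. They allow $s>0$ for products, but require $s>1$ for composition and inversion. The later works [9, 12, 13] use Bender's theorem, with an analytic outer function. Below factorial growth, Bender, Odlyzko and Richmond [2] found the leading asymptotics in a particular problem, the enumeration of connected set partitions.

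For summable or resurgent series, rules like (B) reflect the compatibility of the Stokes phenomenon with composition [11]. That theory rests on analyticity hypotheses, which neither [5] nor this paper assumes.

### What is new

1. Theorem 1 gives product, composition and inversion formulas for general growth rates. The coefficients need not have an asymptotic expansion. Apart from the propagated input error, the error is exponentially small relative to the growth scale, whereas (B) controls only powers of $1/n$.
2. Theorem 2 gives, for each growth rate, a ring closed under composition and inversion.
3. Theorem 3 shows that the remainder condition defining this ring is optimal, and locates the threshold at Bell growth.
4. Theorem 4 extends (B) to $n!^s$ for every $s>0$. For $s<1$ it also characterizes the polynomial substitutions for which a Poincaré expansion is a sufficient hypothesis.

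Writing coefficients as moments is the idea behind dispersion relations [4] and the Cauchy–Heine transform [6]. Our weights are essentially those of [7]. The use of Lagrange inversion follows [3, 5].

## 2. Results

Fix a small $\delta\in(0,1)$. For a positive function $E$ on $(0,\delta]$ and real $n\ge0$, put
$$\langle E\rangle_n=\sup_{0<x\le\delta}E(x)x^{-n}.$$
This grows faster than every exponential. For bounded $E$, shrinking $\delta$ does not change it for large $n$. Shrinking the range of the integrals below changes them by $O(C^n)$. We therefore shrink neighbourhoods of $0$ freely. A function is *flat* if it is $O(x^R)$ for every $R$.

A **weight** is a $C^1$ function $h:(0,\delta]\to(0,1)$ for which $\kappa=xh'/h$ is positive, strictly decreasing, tends to $\infty$ at $0$, and satisfies
$$\kappa\le K\log(1/h)$$
for some constant $K$. Put $w_n=\langle h\rangle_n$, and let $x_n$ be the point where the supremum is attained. Thus $\kappa(x_n)=n$ for $n\ge\kappa(\delta)$. Examples are:

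- $h=\exp(-Ax^{-1/s})$, with $w_n=(sn/eA)^{sn}$ for large $n$;
- $h=1/\Gamma(1/x-1)$, which gives Bell growth;
- $h=\exp(-A\log^2x)$, with $w_n=e^{n^2/4A}$ for large $n$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. If $f_n=O(w_n)$, the **smooth sum** of $f$ is
$$F(x)=\sum_{j\ge0}f_jx^j\,\chi\big((x/x_j)^j\big).$$
This is a smoothed optimal truncation. By Lemma 6 it is $C^\infty$ with Taylor series $f$.

For normalized $g$ and any fixed integer $d\ge2$, put
$$g^+(x)=\max_{z\in\mathbb C,\ |z|=x}|g_{\le d}(z)|+x^d.$$

**Theorem 1.** *Let $h$ be a weight, let $f_n,g_n=O(w_n)$, and let $F,G$ be the smooth sums. Suppose that*
$$f_n=\int\frac{d\mu}{x^{n+1}}+O(\langle E_1\rangle_n),\qquad g_n=\int\frac{d\nu}{x^{n+1}}+O(\langle E_2\rangle_n).$$
*Here $\mu,\nu$ are signed measures on $[-\delta,\delta]\setminus\{0\}$ for which $1/h(|x|)$ is integrable, and $E_1,E_2$ are positive, nondecreasing and flat. Then for every $a\in(1,2)$,*
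$$[x^n]fg=\int\frac{G\,d\mu+F\,d\nu}{x^{n+1}}+O\big(\langle x^{-K}(E_1+E_2)+h^a\rangle_n\big).\tag1$$
*If $g$ is normalized, then also*
$$[x^n]f\circ g=\int\frac{\bar G'\,d\mu}{\bar G^{\,n+1}}+\int\frac{F'(G)\,d\nu}{x^{n+1}}+O\big(\langle x^{-K}(E_1\circ g^++E_2)+h^a\rangle_n\big),\tag2$$
$$[x^n]f\circ\bar g=\int\frac{G'\,d\mu-F'\,d\nu}{G^{n+1}}+O\big(\langle x^{-K}\,(E_1+E_2)\circ\bar g^++h^a\rangle_n\big).\tag3$$
*The integrals are over a sufficiently small fixed neighbourhood of $0$. For large $n$ we have $\langle h^a\rangle_n\le a^{-n/K}w_n$.*

### Closure and sharpness

For $R\ge0$ put
$$h_R(x)=x^R\,h\Big(\frac{x}{1+Rx}\Big).$$
A sequence is **negligible** if it is $O(\langle h_R\rangle_n)$ for every $R$. It is **weakly negligible** if it is $O(w_{n-R})$ for every $R$; this is the usual Poincaré condition. Since $h_R\le x^Rh$, negligible sequences are weakly negligible.

A **density** of $f$ is a measurable function $\sigma$ such that $\sigma=O(h^b)$ for every $b<1$, and
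$$f_n-\int_0^\delta\sigma(x)x^{-n-1}dx\quad\text{is negligible.}$$

**Theorem 2.** *For every weight, the series that have a density form a ring. It is closed under composition with, and inversion of, its normalized members. If $f,g$ have densities $\sigma,\tau$, then $fg$ and, for normalized $g$, $f\circ g$ and $\bar g$ have the respective densities*
$$G\sigma+F\tau,\qquad \sigma\circ G+F'(G)\,\tau,\qquad-\bar G'\cdot(\tau\circ\bar G).$$
*Here $F,G$ are the smooth sums for the weight $h^{3/4}$.*

In particular, a normalized convergent substitution preserves negligibility. No weaker size condition on the remainder will do.

**Theorem 3.** *Let $h$ be a weight.*

*(a) Suppose that $\varepsilon_n\ge0$ is not negligible, and let $f=\sum(-1)^n\varepsilon_nx^n$. Then for some $c>0$ the coefficients of $f(x/(1+cx))$ are not even weakly negligible.*

*(b) Every weakly negligible sequence is negligible if and only if $w_{n-1}/w_n=O(\log n/n)$.*

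### The chain rule for growth $n!^s$

Fix $s,A>0$, and put $k=1/s$ and $h=\exp(-Ax^{-k})$. We show in §6 that a sequence is then negligible exactly when it is
$$O\big(w_n\,n^{-R}e^{-Rn^{1-s}}\big)\quad\text{for every }R.\tag4$$

A *phase* is a function $\varphi=Ax^{-k}+\sum_{1\le j<k}a_jx^{j-k}$, with $j$ an integer and $a_j$ real. A *symbol* is a formal expression $S=e^{-\varphi}\sum c_\lambda x^\lambda$ with real exponents $\lambda$, only finitely many of which lie below any bound. The phase is part of the data, even if all $c_\lambda$ vanish.

Symbols can be multiplied by power series. They can also be composed with a normalized $g$: the negative powers in $\varphi\circ g$ form the new phase, and the rest is expanded. For two distinct phases, one exponential is a flat multiple of the other. In that case we define the sum of two symbols to be the one with the larger exponential.

Put $m_\varphi(n)=\int_0^\delta e^{-\varphi}x^{-n-1}dx$. We call $S$ a **weak symbol** of $f$ if
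$$f_n=\sum_{\lambda<R}c_\lambda\, m_\varphi(n-\lambda)+O\big(m_\varphi(n-R)\big)\quad\text{for every }R.\tag5$$
This is a Poincaré expansion, and for given $\varphi$ it determines the $c_\lambda$. We call $S$ a **strong symbol** of $f$ if $f$ has a density $\sigma$ with $e^\varphi\sigma\sim\sum c_\lambda x^\lambda$ as $x\to0$. Strong symbols are weak symbols. Proposition 8 gives a criterion for having a strong symbol in terms of the coefficients.

Take $d=\lceil k\rceil+1$. A normalized $g$ is **dominant** if
$$\max_{|z|=x}|g_{\le d}(z)|=g_{\le d}(x)+O(x^{k+1}).$$

**Theorem 4.** *Let $f,g$ have symbols $S,T$. Consider the following rules for the symbols of $fg$, $f\circ g$ and $\bar g$, the last two for normalized $g$:*
$$fg\mapsto gS+fT,\qquad f\circ g\mapsto S\circ g+f'(g)\,T,\qquad\bar g\mapsto-\bar g'\cdot(T\circ\bar g).$$

*(a) For strong symbols, all three rules hold, for every $s>0$.*

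*(b) For weak symbols, the first rule always holds. The second holds if $g$ is dominant, and the third holds if $\bar g$ is dominant.*

*(c) If a normalized polynomial $g$ is not dominant, the second rule fails for weak symbols, for some $f$.*

For $s\ge1$, every normalized series is dominant. For $s=1$ and $A=1/\alpha$ we have $m_\varphi(n)=\alpha^n\Gamma(n)+O(C^n)$. Borinsky's series are therefore those with a weak symbol $e^{-1/(\alpha x)}x^{-\beta}\mathcal Af$, and his theorem is a special case of (b).

For $s<1$, a normalized $g$ is dominant if $g_j\ge0$ for all $j<k+1$. It is also dominant if $g_2>0$. To see this, expand $\log|g_{\le d}(z)/z|$ at $z=xe^{it}$ and use $1-\cos jt\le j^2(1-\cos t)$. It is not dominant if $g_2<0$, as the point $z=-x$ shows.

## 3. Weights and smooth sums

**Lemma 5.** *Let $h$ be a weight.*

*(a) The function $h$ is increasing and flat, $\kappa=O(x^{-K})$, and $x_n=O(n^{-1/K})$. If $y\sim x\to0$, then $\log h(y)\sim\log h(x)$.*

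*(b) We have $\frac{d}{dn}\log w_n=\log(1/x_n)$, and $n^{1/K}w_n^{-1/n}$ is nonincreasing for $n\ge\kappa(\delta)$.*

*(c) If $0<a<b$, then $\langle h^b\rangle_n\le(a/b)^{n/K}\langle h^a\rangle_n$ for large $n$. For every fixed $C$,*
$$e^{o(n)}\langle x^{-C}h^b\rangle_n=O(\langle h^a\rangle_n).$$

*Proof.* Put $L=\log(1/h)$. Monotonicity and flatness follow from $\kappa>0$ and $\kappa\to\infty$. The rest of (a) follows by integrating $0\le-xL'/L\le K$.

The first claim of (b) is the formula for the derivative of a maximum attained at a unique point. For $n\ge\kappa(\delta)$ it gives
$$\frac d{dn}\frac{\log w_n}{n}=\frac{L(x_n)}{n^2}\ge\frac1{Kn},$$
which is the second claim.

Since $\langle h^b\rangle_n=w_{n/b}^{\,b}$, the first claim of (c) follows from (b). For the second, use $x^{-C}h^b=O(h^{b'})$ with $a<b'<b$. ∎

**Lemma 6.** *If $f_n=O(w_n)$, then $F$ is $C^\infty$ with Taylor series $f$. For $l\in\{0,1\}$, $N\ge1$ and $0<|x|\le\delta$,*
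$$\big|F^{(l)}(x)-f_{\le N}^{(l)}(x)\big|\le CN^2w_N|x|^{N-2K-1}.$$

*Proof.* Let $F_j$ be the $j$th term of $F$, with $j\ge1$. It equals $f_jx^j$ for $|x|\le x_j$ and vanishes for $|x|^j\ge2x_j^j$. For every $l$,
$$|F_j^{(l)}(x)|\le C_l\,j^lw_j|x|^{j-l}.$$
For $j\ge l$ this gives $\sup|F_j^{(l)}|\le2C_l\,j^lh(x_j)x_j^{-l}$, which is summable in $j$ by Lemma 5(a). This proves the first claim.

An index $j\le N$ contributes to $F-f_{\le N}$ only if $|x|\ge x_j$. In that case Lemma 5(b) gives $w_j|x|^j\le w_N|x|^N$.

An index $j>N$ contributes only if $|x|\le2^{1/j}x_j$. In that case Lemma 5(b) gives $w_j|x|^j\le2w_N|x|^N$, and Lemma 5(a) gives $j=O(|x|^{-K})$.

Thus all contributing indices are $O(N|x|^{-K})$, and each contributes $O(jw_N|x|^{N-1})$. Summing gives the bound. ∎

## 4. Proof of Theorem 1

We truncate both series near degree $n/2$. The $n$th coefficient is then affine in the two tails, and the following lemma evaluates the linear terms.

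Write $\operatorname{Res}$ for the coefficient of $x^{-1}$ in a formal Laurent series, and put $\|\Phi\|_y=\max_{|z|=y}|\Phi(z)|$.

**Lemma 7.** *Let $f,\mu,E_1$ be as in Theorem 1, and let $r\le\delta$. Let $\Phi$ be holomorphic near $\{0<|z|\le r\}$, with a pole of order at most $n+1$ at $0$. Then*
$$\Big|\operatorname{Res}(f\Phi)-\int_{|y|\le r}\Phi\,d\mu\Big|\le C(n+1)\Big(\|\Phi\|_r+\sup_{0<y\le r}yE_1(y)\|\Phi\|_y\Big),$$
*with $C$ independent of $n$, $r$ and $\Phi$.*

*Proof.* Put $\phi_j=\operatorname{Res}(x^j\Phi)$. Then $\operatorname{Res}(f\Phi)=\sum_{j=0}^nf_j\phi_j$. Cauchy's inequality gives $|\phi_j|\le y^{j+1}\|\Phi\|_y$ for $0<y\le r$.

Replacing each $f_j$ by $\int y^{-j-1}d\mu$ turns the sum into $\int\Phi_-\,d\mu$, where
$$\Phi_-(y)=\sum_{j=0}^n\phi_jy^{-j-1}$$
is the principal part of $\Phi$. For $|y|\ge r$ we have $|\Phi_-(y)|\le(n+1)\|\Phi\|_r$. By the maximum principle, $|\Phi-\Phi_-|\le(n+2)\|\Phi\|_r$ for $|y|\le r$. Since $\mu$ is finite, $\int\Phi_-\,d\mu$ differs from $\int_{|y|\le r}\Phi\,d\mu$ by $O((n+1)\|\Phi\|_r)$.

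The error made in the replacement is at most $C\sum_{j\le n}\sup_yE_1(y)y^{-j}|\phi_j|$. For $y\le r$ the expression under the supremum is at most $yE_1(y)\|\Phi\|_y$. For $y\ge r$ it is $O(\|\Phi\|_r)$. ∎

Fix $b\in(a,2)$. For large $n$ set
$$N=\Big\lfloor\frac{n+1}2\Big\rfloor,\quad P=f_{\le N},\quad Q=g_{\le N},\quad m=\frac{n+1}b,\quad r=w_m^{-1/m}.$$
Call a quantity *small* if it is $O(\langle h^a\rangle_n)$. We have $r^{-n-1}=\langle x^{-1}h^b\rangle_n$, so Lemma 5 gives
$$r=O(n^{-1/K}),\qquad e^{o(n)}r^{-n-1}\text{ is small}.\tag6$$
All constants below are independent of $n$.

**Step 1: bounds for the truncations.** Fix $c\in(b/2,1)$ and put $\theta=(b/2c)^{1/K}<1$. Fix $l\ge0$, and let $0\le i\le N-l$. Flatness gives
$$w_{i+l}=\langle x^{-l}h\rangle_i\le C_l\langle h^c\rangle_i=C_l\,w_{i/c}^{\,c}.$$
Since $i/c\le(b/2c)m$, Lemma 5(b) gives $w_{i/c}^{\,c}\,r^i\le\theta^i$ whenever $i/c\ge\kappa(\delta)$. Enlarging $C_l$ to cover the finitely many other $i$, we obtain
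$$w_{i+l}\,r^i\le C_l\,\theta^i.$$

Choose $\rho>1$ with $\rho^2\theta<1$. Then each fixed derivative of $P$ and $Q$ is bounded on $|z|\le\rho^2r$, uniformly in $n$.

Suppose that $g$ is normalized. On this disc, $Q=g_{\le d}+O(z^{d+1})$ and $Q'=1+O(z)$. For large $n$, $Q$ is therefore injective there, and by Rouché's theorem its image contains $|z|\le\rho r$. On the latter disc, $\bar Q$ is holomorphic and real on the real axis, with $\bar Q=\bar g_{\le d}+O(z^{d+1})$ and $\bar Q'=1+O(z)$. In particular, for large $n$,
$$|Q(z)|\le g^+(|z|),\qquad|\bar Q(z)|\le\bar g^+(|z|)\qquad(|z|\le\rho r).\tag7$$

**Step 2: exact linearization.** We claim that the $n$th coefficient of each of the three series equals
$$\operatorname{Res}(f\Phi)+\operatorname{Res}\big((g-Q)\Psi\big),\tag8$$
with the following kernels.

| Series | $\Phi$ | $\Psi$ |
|---|---|---|
| $fg$ | $Q\,x^{-n-1}$ | $P\,x^{-n-1}$ |
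| $f\circ g$ | $\bar Q'\,\bar Q^{-n-1}$ | $P'(Q)\,x^{-n-1}$ |
| $f\circ\bar g$ | $Q'\,Q^{-n-1}$ | $-P'\,Q^{-n-1}$ |

Indeed, $f-P$ and $g-Q$ are $O(x^{N+1})$, and $2N\ge n$. So modulo $x^{n+1}$,
$$fg\equiv fQ+P\,(g-Q),\qquad f(g)\equiv f(Q)+P'(Q)(g-Q).$$
The first congruence gives the first row. The second gives the second row, after the substitution $x=\bar Q(y)$ in $\operatorname{Res}(f(Q)x^{-n-1})$.

For the third row, Lagrange inversion gives $[x^n]f\circ\bar g=\frac1n\operatorname{Res}(f'g^{-n})$, and
$$g^{-n}=Q^{-n}-n(g-Q)Q^{-n-1}+O(x^{2N-n}).$$
The last term contributes no residue. In the middle term we may replace $f'$ by $P'$, since the difference is again $O(x^{2N-n})$. Integrating the first term by parts gives (8).

**Step 3: from residues to integrals.** By Step 1, all six kernels are at most $e^{o(n)}r^{-n-1}$ in modulus on $|z|=r$. Hence $\operatorname{Res}(Q\Psi)$ is small.

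Apply Lemma 7 to $\operatorname{Res}(f\Phi)$, and likewise to $\operatorname{Res}(g\Psi)$. The boundary terms are small by (6).

To bound the supremum terms, let $y$ be complex with $0<|y|\le r$. The product of $y$ with each kernel is $O(|z|^{-n})$, where $z$ is $y$, $\bar Q(y)$ or $Q(y)$, according to which is raised to the power $-n-1$. By (7), $|y|$ is at most $|z|$, $g^+(|z|)$ or $\bar g^+(|z|)$ respectively. By (6), $n+1=O(|z|^{-K})$. Since $E_1$ and $E_2$ are nondecreasing, (8) equals
$$\int_{|y|\le r}(\Phi\,d\mu+\Psi\,d\nu)$$
up to the errors stated in (1)–(3).

**Step 4: replacing $P,Q$ by $F,G$.** Let $\Phi^*,\Psi^*$ be the kernels formed from $F,G$ in place of $P,Q$. For real $0<|y|\le r$, put $\Delta=w_N|y|^{N-2K-1}$.

By Lemma 6, the functions $F-P$, $G-Q$ and their first derivatives are bounded by $e^{o(n)}\Delta$ at every real point $y(1+O(r))$. Since $F''$ is bounded, the same bound holds for $F'(G(y))-P'(Q(y))$.

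It also holds for $\bar G-\bar Q$ and $\bar G'-\bar Q'$ at $y$. Indeed, with $z=\bar Q(y)$,
$$\bar G(y)-z=\bar G(Q(z))-\bar G(G(z)),\qquad \bar G'(y)-\bar Q'(y)=\frac1{G'(\bar G(y))}-\frac1{Q'(z)},$$
and $\bar G'$ and $G''$ are bounded near $0$.

For normalized $g$, the values of $G,Q,\bar G,\bar Q$ at $y$ are all $y(1+O(r))$. The mean value theorem now gives, in all three cases,
$$|\Phi-\Phi^*|+|\Psi-\Psi^*|\le e^{o(n)}\Delta\,|y|^{-n-2}.$$
Since $1/h$ is integrable, the resulting change in the integrals is at most
$$e^{o(n)}\,w_N\,\langle x^{-2K-3}h\rangle_{n-N}\le e^{o(n)}\langle x^{-2K-3}h\rangle_{n/2}^2=e^{o(n)}\langle x^{-4K-6}h^2\rangle_n.$$
This is small by Lemma 5(c).

Finally, for $|y|>r$ in a small fixed neighbourhood of $0$, we have $|\Phi^*|+|\Psi^*|\le e^{o(n)}r^{-n-1}$. In (2) and (3) this uses the monotonicity of $G$ and $\bar G$. Extending the integrals to that neighbourhood therefore adds a small quantity.

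This proves (1)–(3). The last assertion of the theorem follows from Lemma 5(c). ∎

## 5. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Apply Theorem 1 with the weight $h^{3/4}$, the exponent $a=5/3$, the measures $\sigma\,dx$ and $\tau\,dx$, and $E_1=E_2=h_R$. The hypotheses follow from the definition of a density.

For some $c>0$, both $g^+$ and $\bar g^+$ are at most $x/(1-cx)$ near $0$. Hence, for $R\ge c+K$, each of
$$x^{-K}h_R,\qquad x^{-K}h_R\circ g^+,\qquad x^{-K}h_R\circ\bar g^+$$
is $O(h_{R-c-K})$. By Lemma 5(a), $\log h_R\sim\log h$, so $h^{5/4}=O(h_R)$. As $R$ is arbitrary, all the errors are negligible.

Substitute $y=G(x)$ in the first integral of (2). In (3), take $f=x$ and $\mu=0$, and substitute $y=\bar G(x)$. Together with (1), this gives the three stated functions. They are $O(h^b)$ for every $b<1$ by Lemma 5(a), so they are densities. ∎

**Proof of Theorem 3(a).** Suppose that the coefficients of $f(x/(1+cx))$ are weakly negligible for every $c>0$. We show that $\varepsilon_j=O(\langle h_c\rangle_j)$ for every $c$.

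For $n\ge1$, the $n$th coefficient is $(-1)^n\sum_{j=1}^n\varepsilon_j\binom{n-1}{j-1}c^{n-j}$. Fix $c$ and put $R=c+K+1$. For all large $j$ and all $n\ge j$,
$$\varepsilon_j\binom{n-1}{j-1}c^{n-j}\le Cw_{n-R}.\tag9$$

By the intermediate value theorem there is $\xi=\xi_j\to0$ with
$$\kappa(\xi)+R=\frac{j-q}{1-q},\qquad q=c\xi.$$
Consider the negative binomial distribution
$$p_n=\binom{n-1}{j-1}q^{n-j}(1-q)^j\qquad(n\ge j).$$
Comparing consecutive terms shows that it has a mode at $n=\lfloor\kappa(\xi)+R\rfloor$. Its mean is $j/(1-q)\le2j$, so at least half its mass lies in $[j,4j]$. Hence $p_n\ge1/(8j)$ at the mode. For this $n$ we also have
$$w_{n-R}\le w_{\kappa(\xi)}\le h(\xi)\,\xi^{R-n-1}.$$

Put $y=\xi/(1-c\xi)$, so that $\xi=y/(1+cy)$. Then (9) and $j=O(\xi^{-K})$ give
$$\varepsilon_j\le8Cj\,\xi^{R-1}h(\xi)\,y^{-j}=O\big(h_c(y)y^{-j}\big)=O(\langle h_c\rangle_j).\qquad∎$$

**Proof of Theorem 3(b).** Lemma 5(b) gives $x_n\le w_{n-1}/w_n\le x_{n-1}$. So the stated condition is equivalent to $nx_n=O(\log n)$. This in turn is equivalent to
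$$x\kappa(x)=O(\log(1/x)).\tag{10}$$
In one direction use $\log n=O(\log(1/x_n))$. In the other, treat $x_n\le1/n$ and $x_n>1/n$ separately.

Assume (10), and put $x'=x/(1+Rx)$. Then
$$\log\frac{h(x)}{h(x')}\le\kappa(x')\log(1+Rx)=O(\log(1/x)).$$
So $h_R\ge x^{R'}h$ near $0$ for some $R'$, and weakly negligible sequences are negligible.

If (10) fails, choose a sequence $y\to0$ along which $y\kappa(y)/\log(1/y)\to\infty$. Then $(1+y)^{-\kappa(y)}$ is smaller than every power of $y$. The function $h_1$ is a weight, with
$$\kappa_1(x):=\frac{xh_1'(x)}{h_1(x)}=1+\frac{\kappa(x/(1+x))}{1+x}.$$
For $j=\lfloor\kappa_1(y)\rfloor$ and each fixed $R$,
$$\langle h_1\rangle_j\le h_1(y)y^{-j-1}\le(1+y)^{-\kappa(y)}h(y)y^{-j}\le(1+y)^{-\kappa(y)}y^{-R}w_{j-R}.$$
Pass to a subsequence on which these indices $j$ are distinct. Put $\varepsilon_j=y^{-1}\langle h_1\rangle_j$ at these indices and $\varepsilon_j=0$ elsewhere. This sequence is weakly negligible but not negligible. ∎

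## 6. Proof of Theorem 4

Here $h=\exp(-Ax^{-k})$, so $\kappa=kAx^{-k}$ and $x_n=(kA/n)^s$ for large $n$.

**Preliminaries.** The maximizer of $h_R(x)x^{-n}$ is asymptotic to $x_n$. The ratio $\langle h_R\rangle_n/w_n$ lies between the values of $h_R/h$ at this point and at $x_n$. Moreover,
$$\log(h_R/h)=-R\log(1/x)-(kAR+o(1))x^{1-k}.$$
This proves the description (4) of negligible sequences.

For each phase, $e^{-\varphi}$ is a weight near $0$. Laplace's method in the variable $\log x$, together with Lemma 5(b), gives
$$m_\varphi(n)\sim\sqrt{2\pi s/n}\;\langle e^{-\varphi}\rangle_n,\qquad m_\varphi(n-\lambda)\sim(kA/n)^{s\lambda}\,m_\varphi(n).\tag{11}$$
So (5) is a Poincaré expansion.

Given a symbol $S$, Borel's construction provides a function $\sigma$ with $e^\varphi\sigma\sim\sum c_\lambda x^\lambda$. For any such $\sigma$, termwise integration and (11) show that (5) is equivalent to
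$$f_n=\int_0^\delta\sigma(x)x^{-n-1}dx+O(\langle x^Re^{-\varphi}\rangle_n)\quad\text{for every }R.\tag{12}$$
Since $h_{R'}=O(x^Re^{-\varphi})$ for large $R'$, strong symbols are weak symbols.

**(a)** The functions $F,G,\bar G$ are smooth, with Taylor series $f,g,\bar g$. The densities in Theorem 2 therefore have the expansions prescribed by the three rules.

**(b)** Let $\varphi,\psi$ be the phases of $S,T$, and choose $\sigma,\tau$ as in (12). Repeat the proof of Theorem 2 with $E_1=x^Re^{-\varphi}$ and $E_2=x^Re^{-\psi}$. The main terms are as in (a). The term $h^{5/4}$ is a flat multiple of the exponential of every symbol. The product rule follows at once from (1) and (12).

If $g$ is dominant, then $g^+-G=O(x^{k+1})$. Since $\varphi'=O(x^{-k-1})$, we get
$$E_1\circ g^+=O(x^Re^{-\varphi\circ G}).$$
Thus (2) gives (12) for $f\circ g$ with the asserted symbol. For $\bar g$, use (3) in the same way, with $f=x$, $\mu=0$ and $E_1=E_2$.

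**(c)** Put $M(x)=\max_{|z|=x}|g(z)|$. This function is semialgebraic, so it has a Puiseux expansion at $0$. Since $g$ is not dominant,
$$M(x)-g(x)\sim c\,x^{p+1}\quad\text{for some }c>0\text{ and }1\le p<k.$$

Put $E=h\,e^{-\log^2x}$ and $W_n=\langle h\circ g\rangle_n$. Every $f$ with $f_j=O(\langle E\rangle_j)$ has the weak symbol $h\cdot0$. The polynomial $g$ has a zero symbol with any phase, in particular with the phase of $h\circ g$. If the chain rule held, we would have $[x^n]f\circ g=O(W_n)$ for all these $f$. The uniform boundedness principle on $\ell^\infty$ would then give
$$\sum_{j\le n}\langle E\rangle_j\,\big|[x^n]g^j\big|=O(W_n).$$

The numbers $[x^n]g^j$ are the coefficients $\phi_j$ of the principal part of $\Phi=\bar g'\,\bar g^{-n-1}$. As in Lemma 7, $\Phi-\Phi_-=O(C^n)$ on a fixed small disc. Hence $|y|E(|y|)|\Phi(y)|=O(W_n)$ uniformly on that disc. Take $y=g(z)$, where $|z|=x$ and $|g(z)|=M(x)$. This gives $\langle E\circ M\rangle_n=O(W_n)$.

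On the other hand,
$$\log\frac{E(M(x))}{h(g(x))}\sim kAc\,x^{p-k},$$
so $E\circ M\ge x^{-1}\,h\circ g$ near $0$. Therefore $W_{n+1}=O(W_n)$. This contradicts the superexponential growth of $W_n$. ∎

**Proposition 8.** *Suppose that $f_n=p(n)$ for large $n$, where $p$ is holomorphic in a right half-plane and real on the real axis. Suppose that $p(z)A^{sz}/\Gamma(sz)$ has a uniform asymptotic expansion there in real powers of $z$, with exponents decreasing to $-\infty$. Then $f$ has a strong symbol with phase $Ax^{-k}$.*

*Proof.* Put
$$m(z)=sA^{-sz}\Gamma(sz)=\int_0^\infty h(x)x^{-z-1}dx.$$
By Stirling's formula, $m(z-\lambda)/m(z)$ is $z^{-s\lambda}$ times an asymptotic series in $1/z$ with nonzero constant term. We can therefore re-expand $p$ so that, for each $R$,
$$p(z)=\sum_{\lambda<R}c_\lambda\, m(z-\lambda)+O(|m(z-R)|)$$
when $\operatorname{Re}z$ is large.

Put $\sigma(x)=\frac1{2\pi i}\int_{\operatorname{Re}z=u}p(z)x^z\,dz$. This is real and independent of $u$, for large $u$. Mellin inversion gives $p(n)=\int_0^\infty\sigma(x)x^{-n-1}dx$ for large $n$. The range $x>\delta$ contributes $O(C^n)$.

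For $t>0$ we have $|\Gamma(t+iv)|\le\Gamma(t+2)/(t^2+v^2)$, and so $\int|\Gamma(t+iv)|\,dv\le\pi(t+1)\Gamma(t)$. Choose $u=R+\kappa(x)$ and use $m(t)=O(w_t)$. As $x\to0$, this gives
$$\sigma(x)-h(x)\sum_{\lambda<R}c_\lambda x^\lambda=O\big(\kappa(x)\,w_{\kappa(x)}\,x^{R+\kappa(x)}\big)=O\big(x^{R-k}h(x)\big).$$
Since $R$ is arbitrary, $\sigma$ has the required expansion. ∎

## 7. Two applications

**Corollary 9.** *Let $s>0$ and $g=\sum_{n\ge1}n!^s\,x^n$. Then $g$ has a strong symbol $T$ with $A=s$, and $\bar g_n$ has the complete expansion (5) with symbol $-\bar g'\cdot(T\circ\bar g)$. In particular,*
$$\bar g_n=-n!^s\exp\Big(-2^sn^{1-s}+\big(\tfrac{1+s}2\,4^s-6^s\big)n^{1-2s}+O(n^{1-3s})+o(1)\Big).$$

For $s=1$ this is the known estimate $\bar g_n\sim-e^{-2}n!$. For $s=1/2$ it reads
$$\bar g_n\sim-\sqrt{n!}\;e^{-\sqrt{2n}+3/2-\sqrt6}.$$

*Proof.* By Stirling's formula, Proposition 8 applies to $p(z)=\Gamma(z+1)^s$ with $A=s$. Theorem 4(a) gives the expansion. Comparing leading terms by (11),
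$$-\bar g_n/g_n\sim w_n^{-1}\sup_xh(x)G(x)^{-n}.$$
With $x=n^{-s}e^u$, the logarithm of the right side is the maximum of
$$-n\big(se^{-u/s}-s+u\big)-n\log(G(x)/x).$$
At the maximum, $e^{-u/s}=xG'(x)/G(x)$, so $u=-sg_2n^{-s}+O(n^{-2s})$. Now substitute
$$\log(G/x)=g_2x+(g_3-g_2^2/2)x^2+O(x^3),\qquad g_2=2^s,\quad g_3=6^s.\qquad∎$$

A partition of $\{1,\dots,n\}$ is *connected* if no proper subinterval is a union of blocks. Let $I_n$ count the connected partitions, let $I(x)=\sum_{n\ge1}I_nx^n$, and let $B(x)=\sum_{n\ge0}B_nx^n$ be the series of Bell numbers. It is known that $B(x)=1+I(xB(x))$; see [10]. Write
$$1/B(x)=1-\sum_{i\ge1}b_ix^i,\qquad(b_i)=1,1,2,6,22,\dots$$
The following analogue of Dobiński's formula refines the leading asymptotics of [2] to all orders.

**Corollary 10.** *For every integer $R\ge1$,*
$$I_n=\Big(1+O\Big(\frac{\log^{R+1}n}{n^R}\Big)\Big)\,\frac1e\sum_{j\ge1}\frac1{j!}\Big(j-b_1-\frac{b_2}j-\dots-\frac{b_R}{j^{R-1}}\Big)^n.$$

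*Proof.* Take $h=1/\Gamma(1/x-1)$. With $t=1/x$, both $\kappa$ and $\log(1/h)$ are asymptotic to $t\log t$. Hence $w_n^{1/n}\sim n/(e\log n)$.

Let $\mu$ have mass $1/(e\,j\cdot j!)$ at each point $1/j\le\delta$. Dobiński's formula $B_n=e^{-1}\sum_jj^n/j!$ gives
$$B_n=\int x^{-n-1}d\mu+O(C^n).$$
Since $1/j!=h(1/j)/(j(j-1))$, we have $B_n=O(w_n)$, and $1/h$ is $\mu$-integrable.

Apply (3) with $f=B$, $g=xB$, $\nu=x\mu$ and $E_1=E_2=h^2$. As $B\circ\bar g=1+I$, this gives
$$I_n=\int(G'-xF')\,G^{-n-1}d\mu+O(\langle h^{3/2}\rangle_n).$$
The function $x(G'-xF')/G$ has Taylor series $1$. Let $p_R(j)$ be the expression raised to the $n$th power in the statement. Then
$$1/G(1/j)=p_R(j)\big(1+O(j^{-R-1})\big).$$
For $j>n/(3\log n)$, the atom at $1/j$ therefore contributes the positive number $p_R(j)^n/(e\,j!)$, up to the stated relative error.

In both sums, the terms with $j\le n/(3\log n)$ total at most $\big((1+o(1))n/(3\log n)\big)^n$ in modulus. The single term $j=\lceil n/\log n\rceil$ has size $\big((1+o(1))n/(e\log n)\big)^n$. So these initial terms are exponentially small relative to the whole sum. By Lemma 5(c), so is $\langle h^{3/2}\rangle_n$. ∎

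## References

1. E. A. Bender, An asymptotic expansion for the coefficients of some formal power series, *J. London Math. Soc.* (2) 9 (1975), 451–458.
2. E. A. Bender, A. M. Odlyzko and L. B. Richmond, The asymptotic number of irreducible partitions, *European J. Combin.* 6 (1985), 1–6.
3. E. A. Bender and L. B. Richmond, An asymptotic expansion for the coefficients of some power series II: Lagrange inversion, *Discrete Math.* 50 (1984), 135–141.
4. C. M. Bender and T. T. Wu, Anharmonic oscillator II, *Phys. Rev. D* 7 (1973), 1620–1636.
5. M. Borinsky, Generating asymptotics for factorially divergent sequences, *Electron. J. Combin.* 25(4) (2018), P4.1; arXiv:1603.01236.
6. B. L. J. Braaksma, G. K. Immink and Y. Sibuya, The Stokes phenomenon in exact asymptotics, *Pacific J. Math.* 187 (1999), no. 1.
7. R. W. Braun, R. Meise and B. A. Taylor, Ultradifferentiable functions and Fourier analysis, *Results Math.* 17 (1990), 206–237.
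8. D. Chen, M. Möller and D. Zagier, Quasimodularity and large genus limits of Siegel–Veech constants, *J. Amer. Math. Soc.* 31 (2018), 1059–1163; arXiv:1606.04065.
9. S. Dovgal and K. Nurligareev, Asymptotics for graphically divergent series: dense digraphs and 2-SAT formulae, arXiv:2310.05282.
10. F. Lehner, Free cumulants and enumeration of connected partitions, *European J. Combin.* 23 (2002), 1025–1031.
11. C. Mitschi and D. Sauzin, *Divergent Series, Summability and Resurgence I*, Springer, 2016.
12. T. Monteil and K. Nurligareev, Asymptotic probability of irreducibles III: Anti-SEQ, arXiv:2605.25065.
13. É. de Panafieu, Asymptotic expansion of regular and connected regular graphs, arXiv:2408.12459.
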